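\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[marginratio=1:1,height=640pt,width=460pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\uExt}{\underline{\mathrm{Ext}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\bT}{\mathbb T}
\newcommand{\bI}{\mathbf I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O_F}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
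\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Noneffaceability of higher ordinary parts]{On the failure of the embedding property and of effaceability for admissible representations of $p$-adic $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 29$, let $F$ be the unramified quadratic extension of $\mathbb Q_p$, and let $n\geq4$. Over every field of characteristic $p$, we show that some admissible representation of $\GL_n(F)$ embeds in no admissible representation that is injective over a compact open subgroup. When the coefficient field is not algebraic over $\mathbb F_p$, we also show that higher ordinary parts are not effaceable on locally admissible representations. Emerton's conjecture is therefore false over such fields. The new ingredient is the identification of a boundary map in the derived Jacquet module of an induced representation of $\GL_4(F)$ with a duality for $\GL_2(F)$.
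\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$. In characteristic $p$, an admissible representation of $\GL_2(F)$ embeds in an admissible representation that is injective over $\GL_2(\cO)$ \cite{Pas04,BP12,EP10}. Variants of this construction produce supersingular representations, as well as the nonadmissible irreducible representations of \cite{Le19,GLS23,Hua26,LS26}. For a general $p$-adic reductive group, this embedding property would imply Emerton's conjecture \cite[Conjecture~3.7.2]{Eme10b} that the higher ordinary parts $H^i\Ord_P$, $i>0$, are effaceable on locally admissible representations, and so are the derived functors of $\Ord_P$. This is how the conjecture was proved for $\GL_2$ in \cite{EP10}. We show that higher rank behaves differently.

\begin{theorem}\label{thm:main}
Let $p\geq29$, let $F/\mathbb Q_p$ be unramified of degree $2$, let $n\geq4$, and let $E_0$ be a field of characteristic $p$.
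\begin{enumerate}
\item There is an admissible smooth $E_0$-representation of $\GL_n(F)$ which embeds in no admissible representation that is injective over some compact open subgroup.
\item If $E_0$ is not algebraic over $\mathbb F_p$, then for some parabolic subgroup $P$ and some $i>0$ the functor $H^i\Ord_P$ is not effaceable on locally admissible $E_0$-representations of $\GL_n(F)$. When $n=4$, one can take $P$ of type $(2,2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \textup{(1)} includes finite fields and $\overline{\mathbb F}_p$. Part \textup{(2)} does not. Emerton formulated his conjecture for coefficient rings with finite residue field, and we do not decide that case. A transcendental element is used in an essential way in Proposition~\ref{prop:rank}.
\end{remark}

Here is the obstruction. Let $\pi$ be the supersingular representation of $\GL_2(F)$ that mod $p$ automorphic forms attach to a generic irreducible Galois representation. For any $V$, the derived Jacquet module of the representation of $\GL_4(F)$ induced from $\pi\boxtimes V$ has two cohomology groups. Up to twist, they are linked by a class in $\Ext^9(V\boxtimes\pi,\pi\boxtimes V)$. Because $[F:\mathbb Q_p]=2$, one K\"unneth component of this class is a linear map $\kappa_V$ with values in $\Ext^1(\pi,V)$. We show that it is injective on a finite diagram, and use this to find an admissible $V$ for which $\kappa_V$ has infinite rank.

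Effaceability would make the class vanish on admissible covers of $V$ and $\pi$ whenever $V$ is finitely generated. The last step is to enlarge $V$ to a finitely generated representation for which such covers can kill only a part of finite rank. This rests on the fact that the relations of $\pi$ can generate a representation of maximal Gelfand--Kirillov dimension (Proposition~\ref{prop:seed}).

\subsection{Related work}
Hoff, Meier and Spie\ss\ \cite{HMS25} prove a variant of Emerton's conjecture in which functors are derived in the category of all smooth representations. Theorem~\ref{thm:main} shows that this change of category matters. In equal characteristic, $\Ord_P$ is exact on admissible representations \cite{Hau18}.

We rely on Heyer's derived Jacquet functor \cite{Hey23,Hey24} and on the study of $\pi$ in \cite{BHH23,BHH25a,BHH25b,HW22}. The computation in \S\ref{sec:duality} is modeled on Ol'shanskii's computation of the residue of an intertwining operator \cite{Ols74}. Lemma~\ref{lem:faithful} uses the method of Ardakov's control theorems \cite{Ard12}, and Lemma~\ref{lem:small} adapts an argument of Stafford \cite{Sta78}. That $\pi$ is not finitely presented is a theorem of Schraen \cite{Sch15}, of which Proposition~\ref{prop:faithfulExt} is a strong form.

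\subsection{Notation and conventions}
From now on $p$ and $F$ are as in Theorem~\ref{thm:main}, and $q=p^2$. Set $H=\GL_2(F)$ and $K=\GL_2(\cO)$. Let $Z$ be the center, $I$ the upper Iwahori subgroup, $K_1,I_1,Z_1$ the usual pro-$p$ subgroups, and $\Pi=\begin{psmallmatrix}0&1\\p&0\end{psmallmatrix}$. Then $H=A*_CB$, where $A=KZ$, $C=IZ$ and $B=\langle C,\Pi\rangle$.

Let $k$ be a sufficiently large finite field, let $R=k[\lambda^{\pm1}]$, and let $E$ be an algebraically closed field containing $R$. We will fix a character $\zeta:Z\to k^\times$ with $\zeta(p)=1$ and $\zeta(-1)=-1$. Unless stated otherwise, representations of $H,A,B,C$ are smooth, over $E$, with central character $\zeta$, and $\Hom$ and $\Ext$ are taken in this category for $H$. Tensor products are tacitly twisted by $\zeta^{-1}\circ\det$, so that $Z$ acts trivially on them. Since $\zeta$ is odd, $\chi\neq\chi^{\Pi}$ for every character $\chi$ of $C$, and every principal series is irreducible.

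Put $\Gamma=I_1/Z_1$ and $\Lambda=E[[\Gamma]]$, a noetherian local domain with maximal ideal $\fm$. For admissible $V$, let $\rk V$ be the $\Lambda$-rank of the dual $V^\vee$. We call $V$ \emph{torsion} if $\rk V=0$, and \emph{cofree} if $V^\vee$ is free. A cofree representation is injective over $A$, $B$ and $C$. If $X$ is finitely generated and $V\subseteq V'$ are admissible, then $\Hom(X,V'/V)$ is finite-dimensional, so
\begin{equation}\label{eq:fin}
\Ext^1(X,V)\to\Ext^1(X,V')\quad\text{has finite-dimensional kernel.}
\end{equation}

A \emph{diagram} $W$ consists of representations $W_A,W_B,W_C$ of $A,B,C$ with $C$-injections of $W_C$ into $W_A$ and $W_B$. It is \emph{finite} if these are finite-dimensional. The tree gives an exact sequence
\begin{equation}\label{eq:tree}
0\to\ind_C^HW_C\to\ind_A^HW_A\oplus\ind_B^HW_B\to H_0(W)\to0.
\end{equation}
A representation $V$ of $H$ is a constant diagram, and $H_0(V)=V$. Using trace maps, define
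\[
\cT(V,W)=\ker\bigl((V\otimes W_C)^C\to(V\otimes W_A)^A\oplus(V\otimes W_B)^B\bigr).
\]
This is left exact and commutes with directed unions in each variable. It is symmetric when $W$ is constant.

For admissible $V$, the module $\Hom_\Lambda(V^\vee,\Lambda)$ is the inverse limit of the $V^{U'}$, $U'\subseteq\Gamma$ open, under traces. So $H$ acts on it. Let $V^*$ be its continuous dual twisted by $\zeta\circ\det$, an admissible representation (cf.\ \cite{Koh17}). If $V'\to V$ is surjective, then $V^*\to V'^*$ has torsion kernel. On cofree representations, $*$ is an exact involution. For $U\in\{A,B,C\}$, the rule $(v_{U'})\otimes x\mapsto\mathrm{tr}_{U'}^U(v_{U'}\otimes x)$, for $U'$ small, dualizes to a natural map
\begin{equation}\label{eq:pair}
((V\otimes X)^U)^\vee\to\Hom_U(X,V^*).
\end{equation}
It carries duals of traces to restrictions, and it is bijective if $V$ is cofree. By \eqref{eq:tree},
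\begin{equation}\label{eq:dual}
\Ext^1(H_0(W),V^*)=\cT(V,W)^\vee,\qquad\Ext^2(H_0(W),V^*)=0\qquad(V\text{ cofree}).
\end{equation}
Finally, a \emph{cocycle} $\delta\in\Hom_C(X,V)$ defines an extension of $X$ by $V$: conjugate the action of $B$ on $V\oplus X$ by $1+\delta$. If $V$ is cofree, every extension arises in this way. Cocycles carry the topology of pointwise convergence.

\section{A cuspidal representation}

The ring $\gr_\fm\Lambda$ is generated by elements $y_0,y_1,z_0,z_1$ of degree one. They are the symbols of elements $Y_j$, $Z_j$ of the augmentation ideals of the upper and lower unipotent subgroups of $\Gamma$. The commutators $[y_j,z_j]$ are central, and the quotient by them is $E[y_0,y_1,z_0,z_1]$. Conjugation by $\Pi$ exchanges $y_j$ and $z_j$. See \cite[\S5.3]{BHH23}. The next proposition collects our global input.

\begin{proposition}\label{prop:input}
For suitable $k$ and $\zeta$ there is a cofree $k$-representation $\Omega$ of $H$, with a commuting continuous action of a power series ring $(\bT,\ft)$ in four variables, such that:
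\begin{enumerate}
\item $\Omega^\vee$ is flat over $\bT$, and $\ft$ kills $\soc_A\Omega$;
\item $\pi:=\Omega[\ft]$ is absolutely irreducible and supersingular, and $\soc_A\pi$ is a sum of four weights $(r_0,r_1)$ with $1\leq r_j\leq p-3$;
\item $\gr_\fm\pi^\vee$ is a finite direct sum of modules $k[y_0,y_1,z_0,z_1]/(t_0,t_1)$ with $t_j\in\{y_j,z_j,y_jz_j\}$, and the case $t_j=y_jz_j$ occurs;
\item $\Omega^*$ satisfies \textup{(1)}, and $\Omega^*[\ft]\cong\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an irreducible $\overline\rho:\mathrm{Gal}(\overline F/F)\to\GL_2(k)$ with inertial parameters $13\leq r_0\leq p-14$ and $12\leq r_1\leq p-15$, where $r_0+r_1$ is odd. Then $\zeta(-1)=-1$, and a twist arranges $\zeta(p)=1$. By inducing a character from a CM extension, globalize $\overline\rho$ to a modular representation over a real quadratic field in which $p$ is inert.

Let $M_\infty$ be the mod $p$ patched module at minimal level for the definite quaternion algebra split at all finite places (\cite[\S6]{DL21}, \cite[\S8]{BHH23}). It is projective over $K/Z_1$. By \cite[\S8]{BHH23} it is flat over a power series ring $R_\infty$ over $k$, and we let $\pi^\vee$ be its closed fiber. Moreover $M_\infty(\rho)$ is free of rank one over a regular quotient of $R_\infty$ of codimension $4$ for the four Serre weights $\rho$ of $\overline\rho$, and it is zero for all other weights. After enlarging $k$, choose a sequence $\underline x$ which is a regular system of parameters in all four quotients. Then $\bT=R_\infty/(\underline x)$ and $\Omega=(M_\infty/\underline x)^\vee$ satisfy (1), and $\Omega$ is cofree.

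Part (2) is in \cite[\S3.4]{BHH25a}, and (3) is \cite[Theorem~2.1.2]{BHH25b}. The Koszul complex of $\Omega^\vee$ is a free resolution of $\pi^\vee$ of length $4$, and $\pi^\vee$ has grade $4$. So its $\Lambda$-dual resolves $\Ext^4_\Lambda(\pi^\vee,\Lambda)$. Now (4) follows from \eqref{eq:pair} and the essential self-duality of $\pi$ \cite[\S8]{HW22}.
\end{proof}

We use the same letters after extension of scalars to $E$. Every irreducible subrepresentation of $\Omega$ meets $\soc_A\Omega$, so it equals $\pi$. Thus all ordinary parts of $\Omega$ vanish, and the Koszul resolution shows that $\pi$ is \emph{cuspidal}: $H^i\Ord(\pi)=0$ for all $i$. Everything proved about $\Omega$ in this section holds equally for $\Omega^*$.

\begin{lemma}\label{lem:subs}
Every proper subrepresentation of $\Omega$ is killed by a nonzero element of $\bT$.
\end{lemma}

\begin{proof}
The functor $D\mapsto\Hom_\bT(D,\Omega)$ is exact on $\bT$-modules of finite length, and $\Hom(\pi,\Hom_\bT(D,\Omega))=\Hom_\bT(D,E)$. By induction on the length, every subrepresentation of $\Hom_\bT(D,\Omega)$ comes from a quotient of $D$. So a subrepresentation $X$ of $\Omega$ meets $\Omega[\ft^n]$ in $\Omega[\mathfrak a_n]$ for a decreasing sequence of ideals $\mathfrak a_n$. If $\bigcap\mathfrak a_n=0$, then $X=\Omega$ by Chevalley's lemma.
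\end{proof}

\begin{lemma}\label{lem:faithful}
If $\fb$ is a nonzero two-sided ideal of $\Lambda$, then $\pi^\vee/\fb\pi^\vee$ has dimension less than $2$.
\end{lemma}

\begin{proof}
\step{1}{It suffices to show that $\pi^\vee$ is faithful.}
Consider the closed subspaces $\mathcal K\subseteq\pi^\vee$, stable under some open $U\subseteq\Gamma$, such that $\pi^\vee/\mathcal K$ is not faithful over $E[[U]]$ and has no nonzero submodule of dimension less than $2$. These conditions are unchanged by shrinking $U$. The set of such $\mathcal K$ is stable under $H$ and under finite intersections. Among its $\Gamma$-stable members, choose $\mathcal K_0$ with $\pi^\vee/\mathcal K_0$ of maximal multiplicity. It lies in every member, so it is $H$-stable. If the lemma fails, then $\mathcal K_0\neq\pi^\vee$. Hence $\mathcal K_0=0$ and $\pi^\vee$ is not faithful.

\step{2}{A quotient of $\pi^\vee$.}
By Proposition~\ref{prop:input}(3) and the symmetry given by $\Pi$, the plane $\mathfrak s=\{y_1=z_0=0\}$ is a component of the support of $\gr\pi^\vee$. Let $D\neq0$ be the quotient of $\pi^\vee$ by its largest submodule of multiplicity zero along $\mathfrak s$.

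Let $U\subseteq\Gamma$ be open. We claim that every nonzero $E[[U]]$-submodule $D'\subseteq D^4$ contains an element whose symbol is nonzero at the generic point of $\mathfrak s$. We may take $U=\Gamma^{p^s}$, so that $\gr E[[U]]$ is central in $\gr\Lambda$. The finitely many $\Gamma$-translates of $D'$ have the same graded module. So if $D'$ had multiplicity zero along $\mathfrak s$, then so would $\Lambda D'$, which is impossible.

\step{3}{The ideal $\fb=\Ann D$ is zero.}
Let $\Gamma_a$ be the group of $u=nt\bar n\in\Gamma$ with $n\in\begin{psmallmatrix}1&p^a\cO\\0&1\end{psmallmatrix}$, $t$ diagonal and $\bar n\in\begin{psmallmatrix}1&0\\p^{a+1}\cO&1\end{psmallmatrix}$. Choose $\mathbb Z_p$-bases and write $n=n_1^{x_1}n_2^{x_2}$ and $\bar n=n_3^{-x_3}n_4^{-x_4}$. Modulo $p$, the $x_i$ define a homomorphism $\Gamma_a\to\mathbb F_p^4$ with kernel $\Gamma_{a+1}$. Multiplication by the function $x_i$ is thus a derivation $\partial_i$ of $E[[\Gamma_a]]$. Put $b_i=n_i-1$, of degree $p^a$, and $\gamma_j=\mathrm{diag}(1+p^j,1)$. We have $\gamma_ju\gamma_j^{-1}=n^{p^j}u\,\bar n^{-p^j/(1+p^j)}$, and the $n_i^{p^j}$ are central modulo $\fm^{2p^{a+j}}$. Hence
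\[
\gamma_jf\gamma_j^{-1}-f\equiv\sum_ib_i^{p^j}\partial_if\pmod{\fm^{2p^{a+j}}}\qquad(f\in E[[\Gamma_a]]).
\]

Suppose that $f\in\fb\cap E[[\Gamma_a]]$ and $m\in D$ give a nonzero vector $(\partial_i(f)m)_i\in D^4$. Replacing $f$ by $f'f$ multiplies this vector by $f'$. So by Step 2 we may assume that its symbol $(\bar m_i)$ is nonzero at the generic point of $\mathfrak s$. For all large $j$ the congruence gives $\sum_i\bar b_i^{\,p^j}\bar m_i=0$. On $\mathfrak s$, the symbols $\bar b_1,\bar b_2$ are $\mathbb F_p$-independent multiples of $y_0^{p^a}$, and $\bar b_3,\bar b_4$ are $\mathbb F_p$-independent multiples of $z_1^{p^a}$. Their Moore determinant is nonzero, a contradiction.

So $\fb\cap E[[\Gamma_a]]$ is stable under the $\partial_i$. By induction on $a$, the ideal $\fb$ is stable under multiplication by the characteristic function of any coset of any $\Gamma_a$. The same holds for finite intersections of conjugates of the $\Gamma_a$, and these form a basis of neighborhoods of $1$. A proper ideal with this property is zero.
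\end{proof}

\begin{lemma}\label{lem:small}
Let $U\in\{A,B,C\}$, let $c\geq1$, and let $X_N\subseteq\pi[\fm^{cN}]$ be $U$-stable subspaces. Then, as $N\to\infty$:
\begin{enumerate}
\item $\dim\Hom_\Lambda(D,X_N)=o(N^2)$ for every finitely generated torsion $\Lambda$-module $D$;
\item $\dim(V\otimes X_N)^U=\rk V\cdot\dim X_N/[U:I_1Z]+o(N^2)$ for every cofree $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mu(D)=\limsup N^{-2}\dim\Hom_\Lambda(D,\pi[\fm^N])$. This is finite and subadditive in exact sequences, and it does not increase on passing to quotients. If (1) fails, choose a left ideal $J\neq0$ maximal such that $D=\Lambda/J$ has $\mu(D)>0$. Lemma~\ref{lem:faithful} shows that $D$ is faithful.

Choose $m_1,m_2,\dots\in D$ successively with $J_im_{i+1}\neq0$, where $J_i=\bigcap_{j\leq i}\Ann(m_j)$. This is possible because $J_i\neq0$. The quotient of $D^n$ by $\Lambda(m_1,\dots,m_n)$ is filtered by the proper quotients $D/J_im_{i+1}$, on which $\mu$ vanishes. Thus $n\mu(D)\leq\mu(\Lambda)$ for all $n$, which is absurd.

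(2) The functor $X\mapsto(V\otimes X)^U$ is exact. So its dimension is a fixed linear combination of the values of the Brauer character of $X$ at finitely many elements $g\in U/Z_1p^{\mathbb Z}$ of order prime to $p$. If $g$ is not central, then conjugation by $g$ on $\Lambda$ or on $E[[K_1/Z_1]]$ has an eigenvector $f\neq0$ with eigenvalue $\alpha\neq1$. By (1), $f$ maps the $\beta$-eigenspace of $g$ in $X_N$ to the $\alpha\beta$-eigenspace with kernel of dimension $o(N^2)$. So the Brauer character of $X_N$ at $g$ is $o(N^2)$. The central $g$ contribute a multiple of $\dim X_N$. One finds the constant by taking for $X$ the representation induced from $\zeta$ on $K_1Z$ or $I_1Z$.
\end{proof}

\begin{proposition}\label{prop:faithfulExt}
The $\bT$-module $\Ext^1(\pi,\Omega)$ is faithful.
\end{proposition}

\begin{proof}
Let $\mathfrak n\subseteq\fm$ be the ideal generated by $K_1-1$. Consider the finite subdiagram of $\pi$ given by $W_C=W_B=\pi[\fm^N]$ and $W_A=\pi[\mathfrak n^N]$. The planes $\{z_0=z_1=0\}$ and $\{y_0=y_1=0\}$ have the same multiplicity $m$ in $\gr\pi^\vee$. Let $m'>0$ be the sum of the multiplicities of the other two planes.

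The module $\pi^\vee$ is topologically spanned by the monomials in the $Y_j,Z_j$ that lift the monomial basis in Proposition~\ref{prop:input}(3). Since $Y_j^p$ and $Z_j$ lie in $\mathfrak n$, counting monomials gives
\[
\dim W_C=(2m+m')\tfrac{N^2}2+O(N),\qquad\dim W_A\leq\bigl((p^2+1)m+pm'\bigr)\tfrac{N^2}2+O(N).
\]
By Lemma~\ref{lem:small}(2),
\[
\dim\cT(\Omega^*,W)\geq\frac{\rk\Omega}{q-1}\Bigl(\frac{\dim W_C}2-\frac{\dim W_A}{q+1}\Bigr)+o(N^2)\geq\frac{m'\rk\Omega}{q-1}\Bigl(\frac12-\frac p{p^2+1}\Bigr)\frac{N^2}2+o(N^2).
\]
Suppose that $0\neq f\in\bT$ kills $\Ext^1(\pi,\Omega)$. By \eqref{eq:dual}, $\cT(\Omega^*,W)$ lies in $(\Omega^*[f]\otimes W_C)^C$. As $\Omega^*[f]$ is torsion, this space has dimension $o(N^2)$ by Lemma~\ref{lem:small}(1), a contradiction.
\end{proof}

\begin{proposition}\label{prop:seed}
There is an extension $0\to\Omega\to\widehat\pi\to\pi\to0$, given by a cocycle defined over $R$, such that no proper subrepresentation of $\widehat\pi$ surjects onto $\pi$.
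\end{proposition}

\begin{proof}
By Lemma~\ref{lem:subs}, we need a class in $\mathcal E=\Ext^1(\pi,\Omega)$ with zero annihilator in $\bT$. Let $\mathcal E_n$ be the open submodule of classes of cocycles vanishing on $\pi[\fm^n]$. It is faithful. Fix $n$, $m$ and a class $x$ defined over $R$. By Chevalley's lemma, $\Ann(\mathcal E_n/\mathcal E_{n'})\subseteq\ft^{2m}$ for some $n'>n$.

Work modulo $\mathcal E_{n'}$, and choose $x'\in x+\mathcal E_n$ with $\dim\bT x'$ maximal. This is a nonempty Zariski open condition and $R$ is infinite, so we may take $x'$ over $R$. For $w\in\mathcal E_n$ and $c\in E$, the rank of $f\mapsto f(x'+cw)$ is maximal at $c=0$. Hence $fx'=0$ implies $fw\in\bT x'$, and so $f^2w=0$. Therefore $\Ann(x')\subseteq\ft^m$. Repeat with $(x',n',m+1)$ in place of $(x,n,m)$, and pass to the limit.
\end{proof}

\section{A boundary map for \texorpdfstring{$\GL_4$}{GL4}}\label{sec:duality}

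Let $P=MN$ be a parabolic subgroup of a $p$-adic reductive group, and let $d=\dim_{\mathbb Q_p}N$. We recall some results from \cite[\S\S3--4]{Hey23}. Inflation $D(M)\to D(P)$ between derived categories of all smooth representations is fully faithful. It has a left adjoint $L_N$ of amplitude $[-d,0]$. For locally admissible $V$, the representation $H^{i-d}L_N(V)$ is $H^i\Ord_P(V)$, up to a fixed twist. Suppose that $N$ is an increasing union of compact open subgroups $N_j$ normalized by a compact open pro-$p$ subgroup $M_0\subseteq M$. Then $L_N(V)|_{M_0}$ is the homotopy colimit of the $L_{N_j}(V)\cong R\Gamma(N_j,V)[d]$. For $\GL_2$ and the Borel subgroup, cuspidality says that $L_N(\pi)=0$.

Now let $G=\GL_4(F)$ and let $P$ be upper triangular of type $(2,2)$. Thus $M=H\times H$, $N=M_2(F)$ and $d=8$. We have $L_N(C_c^\infty(N))=(\theta\boxtimes\theta^{-1})[8]$ for a character $\theta$ of $H$. Put
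\[
\bI(V)=\Ind_{\overline P}^G\bigl(\pi\boxtimes V\theta\bigr).
\]
Below we twist all Jacquet modules by $\theta^{-1}\boxtimes1$ and suppress $\theta$, which is trivial on pro-$p$ groups. Call a representation $X$ of $G$ \emph{resolvable} if there is an exact sequence $0\to X\to J^0\to\dots\to J^7$ of locally admissible representations with $H^i\Ord_P(J^m)=0$ for all $i>0$ and all $m$.

\begin{proposition}\label{prop:kappa}
\begin{enumerate}
\item For each finite diagram $W$ there is an injective map
\[
\kappa_W:\cT(\pi,W)\to\Ext^1(\pi,H_0(W)).
\]
It is natural in $W$, and it is defined over $k$ if $W$ is. Passing to the union over finite subdiagrams gives natural maps $\kappa_V:\cT(\pi,V)\to\Ext^1(\pi,V)$.
\item Suppose that $V$ is finitely generated and admissible and that $\bI(V)$ is resolvable. Then there are surjections $V'\to V$ and $\pi'\to\pi$ of finitely generated admissible representations such that the following composite is zero:
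\[
\cT(\pi,V')\to\cT(\pi,V)\xrightarrow{\kappa_V}\Ext^1(\pi,V)\to\Ext^1(\pi',V).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1--4 we allow representations without central character, and we write $\uExt$ for extensions among all smooth representations.

\step{1}{The boundary map.}
View $\bI(V)$ as the sections of a sheaf on the space of planes in $F^2\oplus F^2$. On the chart of planes $\{(nv,v)\}$, $n\in N$, the fiber is $\pi\boxtimes V$. On the chart of planes $\{(v,yv)\}$, $y\in M_2(F)$, the fiber is $V\boxtimes\pi$. On the overlap $n=y^{-1}$, and the transition map is
\begin{equation}\label{eq:transition}
w\otimes v\longmapsto\pm\,y^{-1}v\otimes yw.
\end{equation}
Let $\bI^\circ\subseteq\bI'\subseteq\bI(V)$ consist of the sections supported on the first chart and of those vanishing at $y=0$, respectively. By the geometrical lemma \cite{Hey24}, $L_N(\bI'/\bI^\circ)$ is induced from the product of the derived Jacquet modules of $\pi$ and $V$. So it is zero, and $L_N\bI'=L_N\bI^\circ=(\pi\boxtimes V)[8]$.

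Let $\jmath:\bI'\to(\pi\boxtimes V)[8]$ be the unit of adjunction. On $\bI^\circ$ it is $\int\otimes\,\mathrm{id}$, where $\int:C_c^\infty(N)\to E[8]$ restricts to a generator of $\uExt^8_{N'}(C^\infty(N'),E)$ for every lattice $N'\subseteq N$. We obtain a triangle
\[
L_N\bI(V)\to V\boxtimes\pi\xrightarrow{c_V}(\pi\boxtimes V)[9],
\]
where $c_V$ is the class of $0\to\bI'\to\bI(V)\to V\boxtimes\pi\to0$ followed by $\jmath$. Since $\bI$, $\bI'$ and $\bI^\circ$ are exact in $V$, the map $c_V$ is natural for $V\in D^b(H)$.

\step{2}{Definition of $\kappa_W$.}
Let $Q$ have a finite resolution by representations compactly induced from finite-dimensional representations of open subgroups that are compact modulo $Z$. Then $\uExt^*_H(Q,\pi)$ is finite-dimensional, and Frobenius reciprocity gives a K\"unneth formula
\begin{equation}\label{eq:kunneth}
\uExt^9_M(Q\boxtimes X,\pi\boxtimes X')=\bigoplus_i\uExt^i_H(Q,\pi)\otimes\uExt^{9-i}_H(X,X').
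\end{equation}
So $c_Q$ amounts to maps $c^i_Q:\uExt^i_H(Q,\pi)^\vee\to\uExt^{9-i}_H(\pi,Q)$. These are natural in $Q$ and commute with connecting maps up to sign.

Let $U\in\{A,B,C\}$. By the Koszul resolution of $\pi$, the groups $\Ext^i_U(W_U,\pi)$ vanish for $i>4$, and $\Ext^4_U(W_U,\pi)=\Hom_U(W_U,\Omega)/\ft$. By \eqref{eq:pair} and Proposition~\ref{prop:input}(4), the dual of the last space is $(\pi\otimes W_U)^U$. The top cohomology of $Z$ is a line in degree $3$. So $\uExt^i_U(W_U,\pi)=0$ for $i>7$, and $\uExt^7_U(W_U,\pi)^\vee=(\pi\otimes W_U)^U$. For $Q=H_0(W)$, the sequence \eqref{eq:tree} now gives
\[
\uExt^8_H(Q,\pi)^\vee=\cT(\pi,W)\subseteq\uExt^7_H(\ind_C^HW_C,\pi)^\vee.
\]
The space $\cT(\Omega^*,Q)$ is finite-dimensional by \eqref{eq:dual}, while $\cT(\Omega^*,\pi)$ is not. So $\Hom(\pi,Q)=0$, and therefore $\uExt^1_H(\pi,Q)=\Ext^1(\pi,Q)$. We put $\kappa_W=c_Q^8$. The construction also works over $k$ and commutes with extension of scalars.

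By naturality, $\kappa_W$ is injective if $c^7$ is injective for $\ind_C^HW_C$. This representation is a direct summand of $\ind_{I_1p^{\mathbb Z}}^HX$, where $X=W_C$. So in Steps 3 and 4 we take $U=I_1$ and $Q=\ind_{Up^{\mathbb Z}}^HX$.

\step{3}{Reduction to the compact group $U$.}
Let $\iota:X\to Q$ be the inclusion and let $\mathrm{ev}:Q\to X$ be evaluation at $1$. The element $z=(p^{-1},1)\in M$ acts by $y\mapsto py$. Multiplication by the characteristic function of $M_2(\cO)$ splits $\bI(Q)\to Q\boxtimes\pi$ over $U\times U$. The failure of this splitting to commute with $z$ is the map $\varphi:Q\boxtimes\pi\to\bI'$ given by the characteristic function of $M_2(\cO)\smallsetminus pM_2(\cO)$. Hence, over $(U\times U)z^{\mathbb Z}$,
\[
(1\boxtimes\mathrm{ev})\,c_Q\,(\iota\boxtimes1)=\pm\,\epsilon\cup\psi,\qquad\psi=(1\boxtimes\mathrm{ev})\,\jmath\,\varphi\,(\iota\boxtimes1)\in\uExt^8_{U\times U}(X\boxtimes\pi,\pi\boxtimes X),
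\]
where $\epsilon$ generates $H^1(z^{\mathbb Z},E)$. As $\uExt^7_U(X,\pi)=0$, we have $\uExt^7_H(Q,\pi)=\epsilon\cup\uExt^6_U(X,\pi)$. So it suffices to show that the maps $\uExt^i_U(X,\pi)^\vee\to\uExt^{8-i}_U(\pi,X)$ defined by $\psi$ are bijective.

We claim that $\psi$ is, up to sign, the composite
\begin{equation}\label{eq:psi}
X\boxtimes\pi\to C^\infty(U)\otimes(\pi\boxtimes X)\xrightarrow{\int\otimes\,\mathrm{id}}(\pi\boxtimes X)[8],\qquad w\otimes v\mapsto(n\mapsto nv\otimes n^{-1}w),
\end{equation}
where $U$ is regarded as an open subset of $N$. The space $\uExt^*_U(\pi,X)$ is finite-dimensional and is the inverse limit of the $\uExt^*_U(X',X)$ over finite-dimensional $U$-stable $X'\subseteq\pi$. So we may check the claim on $X\boxtimes X'$, a compact object of $D(U\times U)$.

Let $N_j=p^{-j}M_2(\cO)$, and let $\bI_j\subseteq\bI^\circ$ consist of the sections supported on $N_j$. Then $L_N\bI'$ is the homotopy colimit of the $L_{N_j}\bI'$, and also of the $L_{N_j}\bI_j$. By compactness, the map $X\boxtimes X'\to L_{N_j}\bI'$ induced by $\varphi$ factors through $L_{N_j}\bI_j$ for large $j$. The morphisms $\jmath$ and $\jmath\circ1_{N_j}$ both factor through $L_{N_j}\bI'$, and they agree on $L_{N_j}\bI_j$. So we may replace $\varphi$ by $1_{N_j}\varphi$. Now apply \eqref{eq:transition}. The vector $\mathrm{ev}(y\,\iota w)$ vanishes unless $y\in Up^{\mathbb Z}$, and this set meets $M_2(\cO)\smallsetminus pM_2(\cO)$ in $U$. The claim follows.

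\step{4}{Nondegeneracy.}
Formula \eqref{eq:psi} is natural for bounded complexes of finite-dimensional $U$-representations $X$ and of admissible $U$-representations in place of $\pi$. These derived categories are generated by $E$ and by $C^\infty(U)$, respectively. So we may take $X=E$ and replace $\pi$ by $C^\infty(U)$. Both sides then vanish unless $i=0$, and the map in question sends $1$ to $\int$, viewed in the line $\uExt^8_{1\times U}(C^\infty(U),E)$. We must show that this element is nonzero.

Let $\mathcal G=(1\times K_1)\ltimes pM_2(\cO)\subseteq P$. This uniform group preserves the subset $K_1\subseteq N$, and $H^*(\mathcal G,E)$ is the exterior algebra on $H^1$. Let $\omega\in H^8(\mathcal G,E)$ be the image under $\int$ of the characteristic function of $K_1$. It is nonzero on $pM_2(\cO)$. The eight coordinates $\alpha_i$ of $g\mapsto(g\cdot1-1)/p\bmod p$ are homomorphisms on $\mathcal G$, and they become coboundaries in $C^\infty(K_1)$. Thus $\alpha_i\cup\omega=0$ for all $i$, and $\omega$ is a nonzero multiple of $\alpha_1\cup\dots\cup\alpha_8$. The $\alpha_i$ restrict to a basis of $H^1(1\times K_1,E)$, so $\omega$ is nonzero on $1\times K_1$. This proves (1).

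\step{5}{Proof of \textup{(2)}.}
Complete the resolution of $\bI(V)$ by its cokernel $J^8$, whose higher ordinary parts also vanish. Then $L_N\bI(V)$ is isomorphic to the complex $\mathcal X$ with terms $H^{-8}L_N(J^m)$, by uniqueness of convolutions in the absence of negative extensions \cite[\S1]{Orl97}. The terms of $\mathcal X$ are locally admissible \cite[\S3.3]{Eme10a}.

We may replace $\mathcal X$ by the summand on which the center of $M$ acts through $\zeta\boxtimes\zeta$ times a locally unipotent action. The latter is a smooth action of the pro-$p$ completion $\Delta\cong\mathbb Z_p^6$ of $(F^\times)^2$. Resolve the trivial representation of $\Delta$ by a complex $\mathcal C$ of finite sums of copies of $C^\infty(\Delta)$, and let $M$ act on $\mathcal C$ through the two determinants. As $p$ is odd, $\mathcal X\otimes\mathcal C$ has locally admissible terms that are injective for the central action of $\Delta$. So $\mathcal X'=(\mathcal X\otimes\mathcal C)^\Delta$ computes $R\Gamma(\Delta,\mathcal X)$. Since $H^9(\Delta,-)=0$, the map $H^0(\mathcal X')\to H^0(\mathcal X)=V\boxtimes\pi$ is surjective. Choose a finitely generated subrepresentation $Y$ of the degree zero cocycles of $\mathcal X'$ which surjects onto $V\boxtimes\pi$. Then $Y$ is admissible, has central character $\zeta\boxtimes\zeta$, and $c_V$ vanishes on $Y$.

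Let $X_1\subseteq V$ and $X_2\subseteq\pi$ be finite-dimensional generating subspaces. Lift $X_1\otimes X_2$ linearly to $Y^{U'\times U'}$, for a small compact open $U'$. Let $V'$ be the image of
\[
\ind_{U'Z}^HX_1\to\Hom_E(X_2,Y^{1\times U'}),
\]
and define $\pi'$ symmetrically. These are finitely generated and admissible, and they surject onto $V$ and $\pi$. The map $V'\boxtimes\pi'\to V\boxtimes\pi$ factors through $Y$. So for any finite subdiagram $W\subseteq V'$, the class $c_V$ vanishes on $H_0(W)\boxtimes\pi'$. Now (2) follows from \eqref{eq:kunneth} and the naturality of $c$.
\end{proof}

\section{Construction of the representation}

A \emph{family} is a smooth $R[H]$-module whose restriction to $A$ is isomorphic to $V_k\otimes_kR$ for an admissible $k$-representation $V_k$ of $A$. When we speak of its subrepresentations, or call it cofree or finitely generated, we mean its base change to $E$. The dual of a cofree family is a family. So is an extension of families by an \emph{integral} cocycle, that is, one defined over $R$. Integral cocycles with values in a cofree family span a dense subspace of all cocycles.

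We use the following form of the Breuil--Pa\v{s}k\=unas construction \cite[\S9]{BP12}. A finite diagram over $k$ with $W_B=W_C$ embeds in a cofree $k$-representation with $A$-socle $\soc_AW_A$.

\begin{lemma}\label{lem:filtration}
Let $W$ be a finite diagram, and let $W\to V$ be a morphism to a representation of $H$ which is injective on $W_C$ and whose image generates $V$. Then the kernel of $H_0(W)\to V$ has an exhaustive filtration $0=F_0\subseteq F_1\subseteq\cdots$ whose nonzero graded pieces are of the form $\ind_A^H\rho$, for Serre weights $\rho$. For arbitrarily large $m$, the quotient $H_0(W)/F_m$ is $H_0$ of a finite subdiagram of $V$. The same holds over $k$.
\end{lemma}

\begin{proof}
Replacing $W$ by its image divides $H_0(W)$ by representations induced from $A$ and $B$. If $W\subseteq V$, put $W'_C=W'_A=W_A$ and $W'_B=W_B+B\cdot W_A$. By \eqref{eq:tree}, $H_0(W)\to H_0(W')$ is surjective, and its kernel is induced from the kernel of $\Ind_C^B(W_A/W_C)\to W'_B/W_B$. Alternating the roles of $A$ and $B$ exhausts $V$. Finally, every irreducible representation of $B$ is induced from $C$, so its compact induction is induced from $A$.
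\end{proof}

\begin{proposition}\label{prop:rank}
There is a cofree family $V_0$ such that $\kappa_{V_0}$ has infinite rank.
\end{proposition}

\begin{proof}
\step{1}{A family with transcendental Hecke eigenvalues.}
Let $\rho$ be a Serre weight, and let $\chi$ be the character of $\rho^{I_1}$. The representation $\Ind_C^A\chi^\Pi$ has socle $\rho$ and $I_1$-invariants $\chi\oplus\chi^\Pi$. Embed the resulting diagram in a cofree $k$-representation with $A$-socle $\rho$. The Hecke operator $T$ has an eigenvalue $c\in k^\times$ on this copy of $\rho$. Conjugate the action of $B$ by the $C$-automorphism which is $\lambda$ on an injective envelope of $\rho^{I_1}$ and $1$ on a complement. The eigenvalue becomes $c\lambda^{-1}$.

Let $\Xi$ be the direct sum of these families over all $\rho$. Over $k$, every nonzero subrepresentation of $\ind_A^H\rho$ contains $f(T)\rho$ for some nonzero $f\in k[T]$ \cite{BL94}. So the $k$-representation $\ind_A^H\rho$ embeds $k$-linearly in $\Xi$. Also $\Hom(\pi,\Xi^*)=0$, since $\Xi^*$ is a sum of representations with irreducible $A$-socle.

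\step{2}{A pairing.}
We may assume that $\kappa_\Xi$ and $\kappa_\Omega$ have finite rank. Let $\mathcal A$ be the kernel of $\kappa_\Omega$ over $k$. Put $S_n=\Omega[\ft^n]$, which has finite length. The module $\cT(\pi,\Omega)^\vee=\Ext^1(\pi,\Omega^*)$ is faithful over $\bT$, so $\mathcal A$ lies in no $\cT(\pi,S_n)$.

For $\delta\in\Hom_C(\Omega/\pi,\Xi)$, let $V_\delta$ be the associated extension of $\Omega$ by $\Xi$. The map $\cT(\pi,V_\delta)\to\cT(\pi,\Omega)$ is surjective, by \eqref{eq:dual} and because $\Hom(\pi,\Xi^*)=0$. The map $\Ext^1(\pi,\Xi)\to\Ext^1(\pi,V_\delta)$ is injective, because $\delta$ vanishes on $\pi$. Lift $a\in\mathcal A$ to $\cT(\pi,V_\delta)$ and apply $\kappa_{V_\delta}$. This gives a well-defined element
\[
x(a,\delta)\in\Ext^1(\pi,\Xi)/\operatorname{im}\kappa_\Xi.
\]
It is linear in $\delta$, by naturality applied to extensions of $\Omega$ by $\Xi^2$. Since $\pi$ is finitely generated, there is an $n'$ with $a\in\cT(\pi,S_{n'})$ and $\kappa_{S_{n'}}(a)=0$. Then $x(a,\delta)=0$ whenever $\delta$ vanishes on $S_{n'}$.

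\step{3}{If $a\notin\cT(\pi,S_n)$ and $n\geq1$, then the $x(a,\delta)$, for integral $\delta$ vanishing on $S_n$, span an infinite-dimensional space.}
Choose $n'$ as above, and a finite subdiagram $W$ over $k$ which generates $S_{n'}$ and has $a\in\cT(\pi,W)$. Let $\mathcal R$ be the kernel of $H_0(W)\to S_{n'}$. Then $\kappa_W(a)$ comes from a class $\phi\in\Ext^1(\pi,\mathcal R)$. Use bars for the corresponding objects modulo $S_n$, so that $\overline S=S_{n'}/S_n$ and $\overline{\mathcal R}=\ker(H_0(\overline W)\to\overline S)$. Filter $\overline{\mathcal R}$ as in Lemma~\ref{lem:filtration}. Since $\bar a\neq0$, Proposition~\ref{prop:kappa}(1) shows that $\bar\phi$ is nonzero in $\Ext^1(\pi,\overline{\mathcal R}/F_m)$ for every $m$.

Represent $\bar\phi$ by a map $f:\mathcal N\to\overline{\mathcal R}$ over $k$, where $\mathcal N$ is the kernel of a surjection from a finitely generated representation onto $\pi$. Then $f(\mathcal N)$ lies in no $F_m$. So for arbitrarily large $m$ it contains an element of $F_{m+1}\smallsetminus F_m$. Embed $F_{m+1}/F_m$ in $\Xi$. Since $\Ext^1(\ind_A^H\rho,\Xi)=0$, this embedding extends to $\overline{\mathcal R}/F_m$. Thus the composites of $f$ with maps $\overline{\mathcal R}\to\Xi$ span an infinite-dimensional space. The map $\Hom(\mathcal N,\Xi)\to\Ext^1(\pi,\Xi)$ has finite-dimensional kernel, so the same holds for the pushforwards of $\bar\phi$.

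By \eqref{eq:tree} there is an exact sequence
\[
0\to\overline{\mathcal R}\to\ind_C^H(\overline S/\overline W_C)\to\ind_A^H(\overline S/\overline W_A)\oplus\ind_B^H(\overline S/\overline W_B)\to0.
\]
So every map $\overline{\mathcal R}\to\Xi$ is the map $\widehat\delta$ induced by some cocycle $\delta$ on $\Omega$ vanishing on $S_n+W_C$. For such $\delta$, the diagram $W$ lifts to $V_\delta$, and $H_0(W)\to V_\delta$ restricts to $\pm\widehat\delta$ on $\mathcal R$. Hence $x(a,\delta)=\pm\widehat\delta_*\bar\phi$. This is continuous in $\delta$, and integral cocycles span a dense subspace. The assertion follows.

\step{4}{Conclusion.}
Choose inductively $n_1<n_2<\cdots$, elements $a_i\in\mathcal A$ outside $\cT(\pi,S_{n_i})$, and integral cocycles $\delta_i$ vanishing on $S_{n_i}$, as follows. By Step 3, take $\delta_i$ such that $x_i=x(a_i,\delta_1+\dots+\delta_i)$ is outside the span of $x_1,\dots,x_{i-1}$. By Step 2, take $n_{i+1}$ such that $x(a_i,-)$ kills all cocycles vanishing on $S_{n_{i+1}}$. The sum $\delta=\sum\delta_i$ converges, and $x(a_i,\delta)=x_i$ for all $i$. Take $V_0=V_\delta$.
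\end{proof}

We next isolate the principal series. Let $V$ be admissible. The kernel of the adjunction map $\Ind(\Ord V)\to V$ has no ordinary part. All its irreducible subrepresentations would be principal series, so it is zero. Write $V^{\mathrm{ps}}\subseteq V$ for the image. It is torsion, its irreducible subquotients are principal series, and
\begin{equation}\label{eq:ps}
\Ext^1(\pi,V^{\mathrm{ps}})=0
\end{equation}
because $\pi$ is cuspidal. The two Bruhat cells contribute to $H^i\Ord(V^{\mathrm{ps}})$ only for $i=0,2$. Hence $\Ord(V/V^{\mathrm{ps}})=0$, and every irreducible subrepresentation of $V/V^{\mathrm{ps}}$ is supersingular.

A \emph{guard} of a cofree family $V$ is a surjection $\widetilde V\to V$ of cofree families, together with a subfamily $\Theta\subseteq\widetilde V$ which is a finite sum of quadratic twists of $\Omega$. Both maps must split over $R[C]$, and we require:
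\begin{itemize}
\item[(a)] a subrepresentation of $\widetilde V$ whose intersection with $\Theta$ is torsion is itself torsion;
\item[(b)] every torsion subrepresentation of $\widetilde V$ maps into $V^{\mathrm{ps}}$.
\end{itemize}
Condition (a) says that $\Theta$ is essential in $\widetilde V$ modulo torsion representations. So the existence of a guard is preserved by finite direct sums and by quadratic twists.

\begin{proposition}\label{prop:guard}
Every cofree family has a guard.
\end{proposition}

\begin{proof}
\step{1}{The family $\Omega$ has a guard.}
Extend the cocycle of Proposition~\ref{prop:seed} from $\pi$ to $\Omega$. This gives an extension of $\Omega$ by $\Theta=\Omega$. A subrepresentation with nonzero image in the quotient has image containing $\pi$, so it contains $\Theta$.

\step{2}{Let $\Sigma$ be a cofree family with a guard and with $\Sigma^{\mathrm{ps}}=0$. Let $V$ be a cofree family such that $\Ext^1(S,\Sigma)\neq0$ for every irreducible $S\subseteq V/V^{\mathrm{ps}}$. Then $V$ has a guard.}
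There are finitely many such $S$ up to isomorphism. Fix one, and put $\Phi=\Hom(S,V/V^{\mathrm{ps}})$. Admissible representations are artinian, so there is a minimal $\widehat S\subseteq\Phi^\vee\otimes_EV$ lifting the tautological copy of $S$. Every nonzero quotient of $\widehat S$ surjects onto $S$. It follows that any $X\subseteq V$ not contained in $V^{\mathrm{ps}}$ contains $\phi(\widehat S)$, for some such $S$ and some nonzero $\phi\in\Phi$.

The kernel of $\widehat S\to S$ has no nonzero map to $\Sigma$, so $\Ext^1(S,\Sigma)$ injects into $\Ext^1(\widehat S,\Sigma)$. For $\phi\neq0$, this injection factors through $\Ext^1(\phi(\widehat S),\Sigma)$, onto which $\Ext^1(V,\Sigma)$ surjects. So some class in $\Ext^1(V,\Sigma)$ has nonzero pullback along $\phi:\widehat S\to V$, and by density some integral class does. Since $\Phi$ is finite-dimensional, finitely many integral classes suffice for all $S$ and all $\phi\neq0$. They define an extension of $V$ by $\Sigma^m$ which is nonsplit on every $X\not\subseteq V^{\mathrm{ps}}$.

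Lift its cocycle to $\widetilde\Sigma^m$, and let $\widetilde V\supseteq\widetilde\Sigma^m\supseteq\Theta^m$ be the resulting extension. Suppose that $X\subseteq\widetilde V$ meets $\Theta^m$ in a torsion representation. Then $X\cap\widetilde\Sigma^m$ is torsion and maps to zero in $\Sigma^m$. So the extension by $\Sigma^m$ splits on the image of $X$ in $V$, and this image lies in $V^{\mathrm{ps}}$. Both (a) and (b) follow.

\step{3}{Every weight occurs in a family with a guard.}
Let $\rho$ be a weight with parameters $(r_0,r_1)$ and character $\chi$. Then $r_0+r_1$ is odd, and the parameters determine $\rho$ up to quadratic twist. The constituents of $\Ind_C^A\chi^\Pi$ are $\rho$, the weight $\rho^{[s]}$ with parameters $(p-1-r_0,p-1-r_1)$, and the \emph{middle weights}
\[
(r_0-1,p-2-r_1)\quad\text{and}\quad(p-2-r_0,r_1-1).
\]
Pairs with a negative entry are omitted, and at least one pair remains \cite[\S2]{BP12}.

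Let $W^\rho$ be the diagram with $W_A=\rho\oplus\rho^{[s]}$ and $W_C=W_B=\chi\oplus\chi^\Pi$. Embed it in a cofree $k$-representation $\Sigma_\rho$ with $A$-socle $W_A$. We may take $\Sigma_{\rho^{[s]}}=\Sigma_\rho$ and make the choices compatibly with quadratic twists. The unique irreducible subrepresentation $S_\rho$ of $\Sigma_\rho$ contains $W^\rho$. It is supersingular because its $A$-socle is reducible.

For a finite diagram $W$ and cofree $\Sigma$, put
\[
e(W,\Sigma)=\dim\Hom(H_0(W),\Sigma)-\dim\Ext^1(H_0(W),\Sigma).
\]
If $W_C=W_B=\chi\oplus\chi^\Pi$, then \eqref{eq:tree} gives
\begin{equation}\label{eq:euler}
e(W,\Sigma)=\dim\Hom_A(W_A,\Sigma)-\dim\Hom_A(\Ind_C^A\chi^\Pi,\Sigma).
\end{equation}
So $e(W^\rho,\Sigma)<0$ if $\soc_A\Sigma$ contains a middle weight. In that case $\cT(\Sigma^*,W^\rho)\neq0$, and $\Ext^1(S_\rho,\Sigma)\neq0$ by \eqref{eq:dual}.

By Steps 1 and 2, $\Sigma_\rho$ has a guard if a middle weight of $\rho$ occurs in $\soc_A\Omega$. By Proposition~\ref{prop:input}(2), this holds for some $\rho$ with both parameters in $[1,p-2]$. Likewise $\Sigma_\rho$ has a guard if $\Sigma_{\rho'}$ does, where $\rho'$ is obtained from $\rho$ by one of the moves
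\[
(r_0,r_1)\mapsto(r_0-1,p-2-r_1),\qquad(r_0,r_1)\mapsto(r_0+1,p-r_1)
\]
within $[0,p-1]^2$. Composing two moves, we can change either coordinate by $\pm2$, provided that the other lies in $[1,p-2]$. The odd coordinate always lies there, and a single move exchanges the two parities. So any pair leads to any pair in $[1,p-2]^2$ with odd sum. Hence $\Sigma=\bigoplus_\rho\Sigma_\rho$ has a guard.

\step{4}{Conclusion.}
By Step 2, it remains to show that $\Ext^1(S,\Sigma)\neq0$ for every admissible irreducible supersingular $S$. Choose a weight $\rho\subseteq S$ killed by $T$. Let $W$ have $W_A=\rho\oplus(\Ind_C^A\chi^\Pi)/\rho$ and $W_C=W_B=\chi\oplus\chi^\Pi$. Since $T$ kills $\rho$, there is a morphism $W\to S$ which is injective on $W_C$. The representation $H_0(W)$ has the proper nonzero quotient $H_0(W^\rho)$, so the kernel $\mathcal R$ of $H_0(W)\to S$ is nonzero. By Lemma~\ref{lem:filtration}, $\Hom(\mathcal R,\Sigma)\neq0$ and $\Ext^1(\mathcal R,\Sigma)=0$.

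If $\Ext^1(S,\Sigma)=0$, it follows that $\Ext^1(H_0(W),\Sigma)=0$ and $\Hom(H_0(W),\Sigma)\neq0$. But $e(W,\Sigma)=0$ by \eqref{eq:euler}, a contradiction.
\end{proof}

\begin{theorem}\label{thm:GL4}
There is a finitely generated admissible family $V$ such that the $E$-representation $\bI(V)$ is not resolvable.
\end{theorem}

\begin{proof}
Take $V_0$ from Proposition~\ref{prop:rank}, and a guard $V_1\to V_0$. Then take a guard of $V_1^*$, and write it as $\Theta\subseteq V_2^*\to V_1^*$. Dually, $V_1\subseteq V_2$, and $V_2$ surjects onto $\Theta^*$, a finite sum of twists of $\Omega^*$. Apply Proposition~\ref{prop:seed} to each summand of $\Theta^*$. We get a finitely generated extension $\widehat\Theta$ of a sum of twists of $\pi$ by $\Theta^*$. Lifting its cocycle to $V_2$ gives a family $V\supseteq V_2$ which surjects onto $\widehat\Theta$.

\step{1}{$V$ is finitely generated.}
Let $X\subseteq V$ be finitely generated with image $\widehat\Theta$, and put $D=V/X$. Then $V_2\to D\oplus\Theta^*$ is surjective, so $D^*\oplus\Theta\to V_2^*$ has torsion kernel. By (a), the image of $D^*$ is torsion, and hence $D$ is torsion. A torsion quotient of a cofree representation is zero. So $X=V$.

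\step{2}{$\bI(V)$ is not resolvable.}
Suppose that it is, and take $V'\to V$ and $\pi'\to\pi$ from Proposition~\ref{prop:kappa}(2). We write ``almost all'' for ``on a subspace of finite codimension''.

Let $Y\subseteq V'$ be the preimage of $V_2$, and let $\mathcal B\subseteq\cT(\pi,V_2)$ be the image of $\cT(\pi,Y)$. By \eqref{eq:pair}, its annihilator $\mathcal B^\perp\subseteq\Ext^1(\pi,V_2^*)$ maps to zero in $\Ext^1(\pi,Y^*)$. By \eqref{eq:fin}, almost all of $\mathcal B^\perp$ comes from the kernel of $V_2^*\to Y^*$. This kernel is torsion, so by (b) it maps into $(V_1^*)^{\mathrm{ps}}$. By \eqref{eq:ps}, the image of $\mathcal B^\perp$ in $\Ext^1(\pi,V_1^*)=\cT(\pi,V_1)^\vee$ is finite-dimensional. Thus $\mathcal B$ contains almost all of $\cT(\pi,V_1)$.

Consequently almost all of $\operatorname{im}\kappa_{V_1}$ maps to zero in $\Ext^1(\pi',V)$. By \eqref{eq:fin}, almost all of it maps to zero in $\Ext^1(\pi',V_1)$. So almost all of it comes from $\Hom(\mathcal N,V_1)$, where $\mathcal N=\ker(\pi'\to\pi)$.

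As $\mathcal N$ is admissible, it has a finitely generated subrepresentation $\mathcal N_0$ of maximal rank among such. Almost all maps $\mathcal N\to V_1$ kill $\mathcal N_0$. The image of such a map is a union of torsion subrepresentations, so by (b) it maps into $V_0^{\mathrm{ps}}$. By \eqref{eq:ps}, $\operatorname{im}\kappa_{V_1}$ has finite-dimensional image in $\Ext^1(\pi,V_0)$.

Finally, $\cT(\pi,V_1)\to\cT(\pi,V_0)$ has finite-dimensional cokernel, by \eqref{eq:dual} and \eqref{eq:fin}. So $\kappa_{V_0}$ has finite rank, a contradiction.
\end{proof}

\section{The passage to \texorpdfstring{$\GL_n$}{GLn} and to other coefficient fields}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q\subseteq\GL_n(F)$ be the upper parabolic subgroup with Levi factor $L=G\times\GL_{n-4}(F)$ and unipotent radical $N_Q$. An embedding $\Ind_{\overline Q}^{\GL_n(F)}(X\boxtimes1)\hookrightarrow J$ gives an embedding $X\boxtimes1\hookrightarrow\Ord_QJ$ \cite[\S4.3]{Eme10a}. A representation $X$ over the compositum $E_0k$ embeds in $X\otimes_{E_0}E_0k$. So in both parts we may assume that $k\subseteq E_0$.

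We first prove (2). If it fails, then all higher ordinary parts vanish on injective locally admissible representations $J$ of $\GL_n(F)$. By transitivity of the derived Jacquet functors, $H^i\Ord_P(\Ord_QJ)=0$ for $i>0$. Moreover $\Ord_QJ$ is locally admissible for $G$. So every locally admissible $E_0$-representation of $G$ is resolvable. Send $\lambda$ to a transcendental element of $E_0$, and let $E$ be an algebraic closure of $E_0$. Resolvability is preserved by extension of scalars. This contradicts Theorem~\ref{thm:GL4}.

Now suppose that (1) fails. Let $J$ be admissible and injective over a compact open subgroup. For suitable small compact open subgroups $L_0\subseteq L$ and $N_0\subseteq N_Q$, the functor $\Hom_{L_0}(-,\Ord_QJ)$ on finite-dimensional representations is a direct summand of the exact functor $\Hom_{L_0N_0}(-,J)$. So $\Ord_QJ$ is injective over $L_0$. Taking invariants under a small compact open subgroup of $\GL_{n-4}(F)$, we see that (1) fails for $n=4$.

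Since $p$ is odd, $G=G'\times Z'$ for a central subgroup $Z'\cong\mathbb Z_p$ and a closed subgroup $G'$. Write $E_0[[Z']]=E_0[[t]]$ and $\mathcal D=E_0((t))/E_0[[t]]$. Embed $R$ in $E_0[[t]]$ by $\lambda\mapsto1+t$. Let $E$ be an algebraic closure of $E_0((t))$, and take $V$ from Theorem~\ref{thm:GL4}. Let $\bI_R$ be $\bI(V)$ with coefficients in $R$, on which $Z'$ acts trivially. Put $X=\bI_R\otimes_R\mathcal D$, with $Z'$ acting on $\mathcal D$. For a small compact open $U\subseteq G'$, the restriction of $X$ to $U\times Z'$ is $X_0\boxtimes\mathcal D$ with $X_0$ admissible. So $X$ is an admissible $E_0$-representation of $G$.

By assumption there is an exact sequence $0\to X\to J^0\to\dots\to J^7$ with each $J^m$ admissible and injective over some compact open subgroup. For $U$ torsion-free and pro-$p$, the group $U\times Z'$ has finite cohomological dimension, so the $J^m$ are injective over it. Apply the additive functor
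\[
J\longmapsto J_\eta=\varinjlim_{U'\subseteq G'}\Hom_{E_0[[t]]}(\mathcal D,J^{U'})[1/t],
\]
with values in smooth $E_0((t))$-representations of $G'=G/Z'$. It sends $X$ to $\bI_R\otimes_RE_0((t))$. Over $U\times Z'$ it sends $X_0\boxtimes\mathcal D$ to $X_0\otimes E_0((t))$, for any admissible $X_0$. Each $J^m$ is a finite sum of copies of $C^\infty(U)\boxtimes\mathcal D$. So $J^m_\eta$ is admissible and injective over $U$, and its higher ordinary parts vanish.

Over $U\times Z'$, the complex $J^\bullet$ extends to an injective resolution of $X$. This resolution is homotopy equivalent to the product of $\mathcal D$ with an admissible injective resolution of $X_0$. Hence $0\to X_\eta\to J^0_\eta\to\dots\to J^7_\eta$ is exact. Extending scalars to $E$ contradicts Theorem~\ref{thm:GL4}.
\end{proof}

\end{document}
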